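\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Boo}{\{0,1\}}
\newcommand{\IPS}{\mathrm{IPS}}
\newcommand{\LINp}{\mathrm{IPS}_{\mathrm{LIN}'}}
\newcommand{\IMM}{\mathrm{IMM}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ml}{\mathsf{ml}}
\newcommand{\sml}{\mathsf{sml}}
\newcommand{\Hom}{\mathsf{hom}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
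\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\title{Hard CNFs for Multilinear Constant-Depth Ideal Proofs\\ over Every Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a superpolynomial lower bound for multilinear constant-depth refutations in the Ideal Proof System (IPS) that holds over \emph{every field} and for a \emph{CNF formula}. Earlier bounds for this system concern a single non-Boolean equation. They need characteristic $0$ (Govindasamy, Hakoniemi and Tzameret), a field of superpolynomial size (Behera, Limaye, Ramanathan and Srinivasan), or characteristic at least $5$ (Elbaz, Govindasamy, Lu and Tzameret).

Hakoniemi, Limaye and Tzameret recently found CNFs that are hard for IPS over read-once oblivious branching programs, and asked for CNFs that are hard for constant-depth IPS of low individual degree. Our theorem answers this for individual degree one. The proof turns any multilinear refutation of our CNF into a circuit for iterated matrix multiplication. With the same method and a different Boolean instance, we extend the lower bounds of Behera et al.\ for multilinear formulas to every field.

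We also prove upper bounds. Our CNFs have polynomial-size resolution refutations, so multilinear constant-depth IPS does not simulate resolution over any field. They also have polynomial-size constant-depth IPS refutations of individual degree two.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Propositional Proof Systems.}
Proof complexity asks how long a certificate of unsatisfiability must be. Cook and Reckhow~\cite{CR79} showed that $\mathsf{NP}\neq\mathsf{coNP}$ exactly when no proof system has short refutations for all unsatisfiable CNF formulas. This has led to a search for hard CNFs for stronger and stronger systems. In algebraic systems, beginning with Nullstellensatz~\cite{BIKPP96}, each clause becomes a polynomial equation and a refutation is a polynomial identity. The Ideal Proof System (IPS) of Grochow and Pitassi~\cite{GP18} measures such an identity by its algebraic circuit size.

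Behera, Limaye, Ramanathan and Srinivasan~\cite{BLRS25} proved lower bounds for several fragments of IPS in every positive characteristic. Their fields grow superpolynomially with the instance, and their instances are subset-sum equations with no propositional counterpart. For constant-depth multilinear refutations, we remove both restrictions.

\subsection{Ideal Proof Systems}

Let $f_1,\dots,f_m\in\F[x_1,\dots,x_N]$ have no common zero in $\Boo^N$. Then there are polynomials $A_j$ and $B_i$ with
\begin{equation}\label{eq:ns}
\sum_{j=1}^m A_j(\x)f_j(\x)+\sum_{i=1}^N B_i(\x)(x_i^2-x_i)=1 .
\end{equation}
We call the $f_j$ \emph{axioms} and the $A_j$ their \emph{coefficients}. A Boolean point \emph{violates} $f_j$ if $f_j$ is nonzero there. A clause $K$ is represented by the axiom $f_K$ that has a factor $1-x$ for each positive literal $x$ and a factor $x$ for each negative literal $\neg x$.

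Fragments of IPS arise by restricting the circuits in \eqref{eq:ns}. In the fragment introduced by Govindasamy, Hakoniemi and Tzameret~\cite{GHT22}, the coefficients $A_j$ are multilinear polynomials computed by constant-depth circuits. The intermediate gates need not be multilinear, and neither do the $B_i$.

\subsection{Motivation}

\paragraph{Small fields.}
Constant-depth IPS over $\F_p$ simulates $\mathsf{AC}^0[p]$-Frege~\cite{GP18}, for which superpolynomial lower bounds are a long-standing open problem. This makes fixed finite fields the most relevant setting, and \cite[Remark 1.7]{BLRS25} asks for lower bounds there. Elbaz, Govindasamy, Lu and Tzameret~\cite{EGLT25} obtained them for multilinear constant-depth refutations in characteristic at least $5$. The fields $\F_2$ and $\F_3$ remained open. Over these fields no single multilinear axiom can force a hard coefficient (Remark~\ref{rem:small}).

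\paragraph{CNF instances.}
To compare an algebraic system with a propositional one, we need instances that both can read. The first hard CNFs for a circuit-based fragment of IPS are due to Hakoniemi, Limaye and Tzameret~\cite{HLT26}, for read-once oblivious algebraic branching programs (roABPs). They leave open the corresponding problems for multilinear formulas and for constant-depth refutations of low individual degree.

\subsection{Our Results}

\begin{definition}[IPS and its multilinear fragment \cite{GP18,FSTW21,GHT22}]\label{def:ips}
An \emph{IPS refutation} of $f_1,\dots,f_m$ is a circuit $C(\x,y_1,\dots,y_m,z_1,\dots,z_N)$ such that
\[
C(\x,\zero,\zero)=0\qquad\text{and}\qquad C(\x,f_1,\dots,f_m,x_1^2-x_1,\dots,x_N^2-x_N)=1 .
\]
It is \emph{multilinear} if $C(\x,\y,\zero)$ has degree at most $1$ in each $x_i$. Its \emph{axiom degree} is the total degree of $C(\x,\y,\zero)$ in $\y$. An \emph{$\LINp$ refutation} is one of axiom degree $1$, so that $C(\x,\y,\zero)=\sum_jA_j(\x)y_j$.
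\end{definition}

\begin{remark}
Some papers, including \cite{BLRS25}, phrase linearity as degree at most $1$ in each $y_j$ separately. Their lower bounds have $m=1$, where this is the same as total degree $1$. For several axioms we use the form \eqref{eq:ns}, as in \cite{HLT26}. Some bound on the total degree is needed for multilinearity to mean anything, because every unsatisfiable CNF has a refutation with $C(\x,\y,\zero)=1-\prod_j(1-y_j)$.
\end{remark}

The \emph{size} of a circuit is its number of wires. Fan-in is unbounded, and sum gates compute arbitrary linear combinations. The \emph{product-depth} is the largest number of product gates on a path. A formula is \emph{multilinear} if all its gates compute multilinear polynomials. Logarithms are to base $2$.

\subsubsection{Lower Bounds Over Every Field}

\begin{theorem}[Hard CNFs for multilinear constant-depth $\LINp$]\label{thm:main}
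There are explicit unsatisfiable CNFs $\Phi_n$ of size $\poly(n)$, for $n$ a power of $2$, such that the following holds for all large $n$. Let $\F$ be any field, let $1\le\Delta\le\frac14\log\log\log n$, and put $\theta=(\log n)^{4^{-\Delta-1}}$.
\begin{itemize}
\item Every multilinear $\LINp$ refutation of $\Phi_n$ over $\F$ of product-depth $\Delta$ has size at least $n^{\theta}$.
\item The same bound holds for multilinear IPS refutations of axiom degree at most $\theta$.
\end{itemize}
\end{theorem}

This strengthens \cite[Theorem 1.6]{BLRS25}. The size bound has the same form as there, namely $n^{(\log n)^{\exp(-O(\Delta))}}$, and it is superpolynomial throughout the stated range of $\Delta$. To our knowledge it is the first superpolynomial lower bound in this system for a CNF over any field, and the first for any instance over $\F_2$ or $\F_3$.

\begin{theorem}[Multilinear formulas]\label{thm:formula}
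For even $n$ there is an explicit unsatisfiable system $\Psi_n$ of $n^2+2$ axioms in $n^2$ variables, each expressing a read-once DNF, such that the following holds over every field $\F$.
\begin{itemize}
\item Every $\LINp$ refutation of $\Psi_n$ by a multilinear formula has size $n^{\Omega(\log n)}$.
\item If the formula has product-depth $\Delta=o(\log n/\log\log n)$, its size is $n^{\Omega((n/\log n)^{1/\Delta}/\Delta^2)}$.
\end{itemize}
If $|\F|\ge5$, the same bounds hold for a single axiom that has a multilinear formula of size $O(n^2)$ and product-depth $2$.
\end{theorem}

These are the multilinear-formula bounds of \cite[Theorem 1.5]{BLRS25}, which need a field of size $2^{\Omega(n)}$.

\subsubsection{Upper Bounds Over Every Field}

The formula $\Phi_n$ involves a parameter $d=\Theta(\log n/\log\log n)$.

\begin{theorem}[Short refutations of $\Phi_n$]\label{thm:upper}
Over every field, $\Phi_n$ has
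\begin{enumerate}
\item a resolution refutation of size $\poly(n)$;
\item an $\LINp$ refutation of size $\poly(n)$ and product-depth $2$ whose coefficients have individual degree at most $2$;
\item for each fixed $\Gamma\ge1$, a multilinear $\LINp$ refutation of size $n^{O(d^{1/\Gamma})}$ and product-depth $\Gamma+2$.
\end{enumerate}
\end{theorem}

The first two items show that multilinear constant-depth $\LINp$ simulates neither resolution nor its own extension to individual degree two. The third gives a depth hierarchy on CNFs.

\begin{corollary}\label{cor:hier}
Fix $\Delta\ge1$ and any field. Then $\Phi_n$ has a multilinear $\LINp$ refutation of product-depth $4^\Delta+3$ and some size $S\ge n$, while those of product-depth $\Delta$ need size $S^{\omega(1)}$.
\end{corollary}

\begin{remark}[What remains open]
The formula $\Phi_n$ has wide clauses, and we do not obtain a $3$-CNF. The system $\Psi_n$ is Boolean, but two of its axioms are not clauses, so the question of \cite{HLT26} for multilinear formulas of unbounded depth remains open. Since $\Phi_n$ is easy for resolution, it gives no $\mathsf{AC}^0[p]$-Frege lower bound.
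\end{remark}

\subsection{Proof Techniques}

\paragraph{Lower bounds.}
The functional method of Forbes, Shpilka, Tzameret and Wigderson~\cite{FSTW21} uses the fact that the coefficient of a lone axiom $f$ equals $1/f$ on the Boolean cube. With several axioms the coefficients are no longer determined. Suppose, though, that the axioms form two groups and that a point violates only one group. Then the partial sum $\sum A_jf_j$ over that group equals $1$ at the point, and the sum over the other group equals $0$. This is a very simple case of interpolation, in the spirit of \cite{PS98,HLT26}.

So we look for a function that has both a short CNF and a short DNF, and whose generating polynomial is algebraically hard. We take a row of $d$ dominoes whose halves are labelled by strings of $\log n$ bits, and ask whether all touching halves \emph{differ}. A negative answer is certified by one pair of dominoes. A positive answer is certified by naming one differing bit at each junction, and there are only $(2\log n)^{d-1}\le n$ such certificates. On the other hand, the matrix of the relation ``$u\ne v$'' has rank at least $n-1$ over every field. The generating polynomial of the positive instances is therefore as hard as a product of $d$ matrices of dimension $n-1$. Multilinearity lets us pass from the values of the coefficients to this generating polynomial without increasing the product-depth. We finish with the circuit lower bound of Limaye, Srinivasan and Tavenas~\cite{LST25}, which Forbes~\cite{For24} extended to all fields.

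The gap between small covers and large rank is the phenomenon behind Razborov's quasipolynomial separation for disjointness matrices~\cite{Razb90}. Jukna, Razborov, Savick\'y and Wegener~\cite{JRSW99} gave functions with short CNFs and DNFs but no small decision tree. Our instance is inspired by these examples.

\paragraph{Upper bounds.}
Each junction can be examined by a small decision tree. Combining these trees junction by junction gives a resolution refutation. Multiplying their polynomials gives a constant-depth refutation, of individual degree two because each domino meets at most two junctions.

\subsection{Related Work}

The following table compares the superpolynomial lower bounds closest to Theorem~\ref{thm:main}.
\begin{center}\small
\begin{tabular}{llll}
 & Coefficients & Field & Instance\\\hline
\cite{GHT22} & constant depth, multilinear & characteristic $0$ & one equation\\
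\cite{HLT24} & constant depth, ind.\ degree $O(\log\log n)$ & characteristic $0$ & one equation\\
\cite{BLRS25} & constant depth, multilinear & size $n^{\Omega(\log n)}$ & one equation\\
\cite{EGLT25} & constant depth, multilinear & characteristic $\ge5$ & one equation\\
\cite{HLT26} & roABP & any & CNF\\
Theorem~\ref{thm:main} & constant depth, multilinear & any & CNF
\end{tabular}
\end{center}
The bound of \cite{HLT24} allows a larger individual degree than ours, so the two are incomparable. That paper also shows that the functional method fails on Boolean instances in systems that can efficiently form conjunctions. This barrier does not apply here, since multilinear polynomials are not closed under products.

Behera, Hansen, Limaye and Srinivasan~\cite{BHLS26} prove a depth hierarchy for IPS in characteristic $0$. It needs no multilinearity assumption and has a smaller depth gap than Corollary~\ref{cor:hier}, but its instance is itself hard to compute at the lower depth. They also use axioms with few values on the cube, as we do in the last part of Theorem~\ref{thm:formula}. Lower bounds for general formulas and for sums of roABPs, again for single equations, appear in \cite{CGMS25}.

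\subsection{Preliminaries}

For a polynomial $Q$, let $\ml[Q]$ be the unique multilinear polynomial that agrees with $Q$ on the Boolean cube. Let $\Hom_k[Q]$ be the homogeneous part of $Q$ of degree $k$.

Suppose the variables are partitioned into blocks $X_1,\dots,X_d$. The \emph{set-multilinear part} $\sml[Q]$ consists of the monomials of $Q$ that have degree exactly $1$ in every block. A circuit is \emph{set-multilinear} if each gate computes a polynomial that is set-multilinear in some subset of the blocks. The polynomial $\IMM_{r,d}$ is the $(1,1)$ entry of a product $Y_1\cdots Y_d$ of $r\times r$ matrices of distinct variables, with one block per matrix.

We use three known results. Each holds over every field, with absolute constants.

\begin{theorem}[\cite{LST25}]\label{thm:lst}
Let $d\le(\log r)/100$ and $\Delta\ge1$. Every set-multilinear circuit of product-depth $\Delta$ for $\IMM_{r,d}$ has size $r^{\Omega(d^{1/(2^\Delta-1)}/\Delta)}$.
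\end{theorem}

\begin{theorem}[{\cite[Corollary 27]{For24}}]\label{thm:forbes}
If $Q$ has a circuit of size $s$ and product-depth $\Delta$, and there are $d$ blocks, then $\sml[Q]$ has a set-multilinear circuit of size $\poly(s,d^d)$ and product-depth $2\Delta$.
\end{theorem}

\begin{theorem}[\cite{Raz09,RY09}; see {\cite[Theorem 3.13]{FSTW21}}]\label{thm:ry}
Let $n$ be even and let $Q\in\F[w_1,\dots,w_n,\z]$ be multilinear. For a partition of the $w_i$ into two halves, form the matrix of coefficients of $Q$, with rows and columns indexed by the multilinear monomials in the two halves. Suppose that this matrix has rank $2^{n/2}$ over $\F(\z)$ for every such partition. Then multilinear formulas for $Q$ have size $n^{\Omega(\log n)}$. Those of product-depth $\Delta=o(\log n/\log\log n)$ have size $n^{\Omega((n/\log n)^{1/\Delta}/\Delta^2)}$.
\end{theorem}

We also need the following closure property.

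\begin{fact}\label{fact:mult}
Let $Q$ have a circuit of size $s$ and product-depth $\Delta\ge1$, and let $\ell_1,\dots,\ell_k$ be affine forms of total size $s_0$. Then $Q\,\ell_1\cdots\ell_k$ has a circuit of size $O(ss_0)$ and product-depth $\Delta$. If the circuit for $Q$ is a multilinear formula, and the $\ell_i$ use disjoint variables that do not occur in it, then the new circuit is a multilinear formula.
\end{fact}

\begin{proof}
Merge the top sum gates, so that $Q$ is a linear combination of product gates and leaves. Replace each of these product gates by one with the $\ell_i$ as extra inputs. Multiply each of these leaves by the $\ell_i$ at a new product gate.
\end{proof}

\section{Lower Bounds over Every Field}

We first isolate the part of a refutation that is forced. We then define $\Phi_n$ and prove Theorems~\ref{thm:main} and~\ref{thm:formula}.

\subsection{An Interpolation Lemma}

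\begin{lemma}\label{lem:interp}
Let $C$ be an IPS refutation of $f_1,\dots,f_m$ and let $I\subseteq[m]$. Let $D(\x,(y_j)_{j\in I})$ be obtained from $C(\x,\y,\zero)$ by setting $y_j=0$ for $j\notin I$. Let $\bp$ be a Boolean point that does not violate both an axiom in $I$ and an axiom outside $I$. Then
\[
D\bigl(\bp,(f_j(\bp))_{j\in I}\bigr)=
\begin{cases}1&\text{if $\bp$ violates an axiom in $I$,}\\0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
In the first case $f_j(\bp)=0$ for all $j\notin I$, and the Boolean axioms vanish at $\bp$. So the value is $C(\bp,f_1(\bp),\dots,f_m(\bp),\zero)=1$. In the second case it is $C(\bp,\zero,\zero)=0$.
\end{proof}

\subsection{The Domino Formula}

Let $n=2^b$ with $b$ large, and put
\[
d=\Bigl\lfloor\frac{b}{2\log b}\Bigr\rfloor,\qquad \Sigma=\Boo^b,\qquad \cS=[b]\times\Boo,\qquad \cT=\cS^{d-1}.
\]
Since $b^{2d}\le2^b$, we have $|\cT|\le n$ and $d^d\le n$.

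A \emph{domino} is a pair $a=(a^-,a^+)\in\Sigma^2$. A sequence of dominoes $\ba=(a_1,\dots,a_d)$ is \emph{mismatched} if $a_i^+\ne a_{i+1}^-$ for every $i<d$. We say that $\sigma=(k,c)\in\cS$ \emph{separates} an ordered pair of strings $(v,u)$ if $v[k]=c$ and $u[k]\neq c$. Some $\sigma$ separates $(v,u)$ if and only if $v\ne u$.

For each $i\in[d]$ we have a block of variables $X_i=\{x_{i,a}:a\in\Sigma^2\}$, where $x_{i,a}$ says that domino $a$ lies at position $i$. For $i<d$ and $\sigma=(k,c)$, define the clause
\[
V_{i,\sigma}=\bigvee_{a:\ a^+[k]\ne c}x_{i,a}\ \vee\bigvee_{a:\ a^-[k]=c}x_{i+1,a}.
\]

\begin{definition}
The CNF $\Phi_n$ has the following clauses.
\begin{itemize}
\item[(C1)] $\bigvee_a x_{i,a}$, for $i\in[d]$.
\item[(C2)] $\neg x_{i,a}\vee\neg x_{i,a'}$, for $i\in[d]$ and $a\ne a'$.
\item[(C3)] $\neg x_{i,(u,v)}\vee\neg x_{i+1,(v,w)}$, for $i<d$ and $u,v,w\in\Sigma$.
\item[(C4)] $W_\tau=V_{1,\tau_1}\vee\dots\vee V_{d-1,\tau_{d-1}}$, for $\tau\in\cT$, with repeated literals removed.
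\end{itemize}
The clauses (C1)--(C3) are called \emph{local}. We write $f_\tau$ for the axiom of $W_\tau$.
\end{definition}

There are $dn^2$ variables and $O(dn^4)$ clauses. After the substitution $x\mapsto1-x$, which preserves multilinearity and product-depth, every axiom has at most four monomials.

For a sequence $\ba$, let $x_{\ba}=\prod_ix_{i,a_i}$, and let $e_{\ba}$ be the assignment that sets these $d$ variables to $1$ and all others to $0$. A \emph{box} is a set of sequences of the form $B=B_1\times\dots\times B_d$. Let $B_\tau$ be the box with
\[
B_{\tau,i}=\{a: x_{i,a}\text{ does not occur in }W_\tau\}.
\]

\begin{lemma}\label{lem:domino}
Let $\ba$ be a sequence of $d$ dominoes.
\begin{enumerate}
\item $f_\tau(e_{\ba})$ is $1$ if $\ba\in B_\tau$ and $0$ otherwise. Moreover, $\ba\in B_\tau$ if and only if $\tau_i$ separates $(a_i^+,a_{i+1}^-)$ for every $i<d$.
\item $e_{\ba}$ violates some $W_\tau$ if and only if $\ba$ is mismatched.
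\item $e_{\ba}$ violates some local clause if and only if $\ba$ is not mismatched.
\end{enumerate}
In particular, $\Phi_n$ is unsatisfiable.
\end{lemma}

\begin{proof}
All literals of $W_\tau$ are positive, so $e_{\ba}$ violates it exactly when no $x_{i,a_i}$ occurs in it. Likewise, $e_{\ba}$ violates $V_{i,(k,c)}$ exactly when $a_i^+[k]=c$ and $a_{i+1}^-[k]\ne c$. This proves the first item. The second follows because the $\tau_i$ can be chosen independently. For the third, $e_{\ba}$ satisfies (C1) and (C2), and it violates a clause in (C3) exactly when $a_i^+=a_{i+1}^-$ for some $i$. Finally, every assignment that satisfies (C1) and (C2) has the form $e_{\ba}$.
\end{proof}

\subsection{Constant-depth Multilinear $\LINp$ Lower Bound}

Consider the generating polynomial of the mismatched sequences,
\[
P(\x)=\sum_{\ba\text{ mismatched}}x_{\ba}.
\]
We show that $P$ is as hard as iterated matrix multiplication, and then that every multilinear refutation yields a circuit whose set-multilinear part is $P$.

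\begin{lemma}\label{lem:imm}
Over every field, one can replace each variable of $X_i$ by a homogeneous linear form in the entries of $Y_i$, for $i\in[d]$, so that $P$ becomes $\IMM_{n-1,d}$.
\end{lemma}

\begin{proof}
View $X_i$ as the $\Sigma\times\Sigma$ matrix with $(u,v)$ entry $x_{i,(u,v)}$. Let $\one$ be the all-ones column vector, let $J=\one\one^T$, and let $H=J-I$. The entry $H[v,u]$ is $1$ if $v\ne u$ and $0$ otherwise. Hence
\[
P=\one^TX_1HX_2H\cdots HX_d\one .
\]
Identify $\Sigma$ with $\{0,1,\dots,n-1\}$, and let $\epsilon_0,\dots,\epsilon_{n-1}$ be the standard basis of $\F^\Sigma$. Let $L$ be the $(n-1)\times n$ matrix with rows $(\epsilon_0-\epsilon_u)^T$, and let $R$ be the $n\times(n-1)$ matrix with columns $\epsilon_u$, for $u=1,\dots,n-1$. Then $LJ=0$ and $LR=-I$, so $LHR=I$.

Let $\eta$ be the first standard basis vector of $\F^{n-1}$, and substitute
\[
X_1=\epsilon_0\,\eta^TY_1L,\qquad X_i=RY_iL\quad(1<i<d),\qquad X_d=RY_d\,\eta\,\epsilon_0^T .
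\]
Since $\one^T\epsilon_0=1$, the polynomial $P$ becomes $\eta^TY_1Y_2\cdots Y_d\,\eta=\IMM_{n-1,d}$.
\end{proof}

The next lemma is where multilinearity is used. For a box $B$, let $A|_B$ be the polynomial $A$ with $x_{i,a}$ set to $0$ whenever $a\notin B_i$.

\begin{lemma}\label{lem:values}
For every multilinear $A$ and every box $B$,
\[
\sum_{\ba\in B}A(e_{\ba})\,x_{\ba}=\sml\Bigl[A|_B\cdot\prod_{i=1}^d\Bigl(1+\sum_{a\in B_i}x_{i,a}\Bigr)\Bigr].
\]
\end{lemma}

\begin{proof}
We compare the coefficients of each $x_{\ba}$. If $\ba\notin B$, then $x_{\ba}$ contains a variable that occurs on neither side.

Let $\ba\in B$. Every divisor of $x_{\ba}$ has coefficient $1$ in the product over $i$. So the coefficient of $x_{\ba}$ on the right is the sum of the coefficients in $A$ of all divisors of $x_{\ba}$. A multilinear monomial equals $1$ at $e_{\ba}$ if it divides $x_{\ba}$, and $0$ otherwise. Since $A$ is multilinear, that sum is $A(e_{\ba})$.
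\end{proof}

\begin{theorem}[From refutations to matrix multiplication]\label{thm:reduction}
Let $\F$ be any field. Suppose $\Phi_n$ has a multilinear IPS refutation of size $s$, product-depth $\Delta\ge1$ and axiom degree at most $t$, where $t\ge1$ is an integer. Then there is a circuit of size $(sn^t)^{O(1)}$ and product-depth $\Delta$ whose set-multilinear part is $\IMM_{n-1,d}$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:interp} with $I$ the set of clauses (C4), and let $D(\x,(y_\tau)_{\tau\in\cT})$ be the resulting polynomial. By Lemma~\ref{lem:domino}, each $e_{\ba}$ satisfies the hypothesis of that lemma, and
\begin{equation}\label{eq:forced}
D\bigl(e_{\ba},(f_\tau(e_{\ba}))_\tau\bigr)=\begin{cases}1&\text{if $\ba$ is mismatched,}\\0&\text{otherwise.}\end{cases}
\end{equation}

For $U'\subseteq\cT$, let $D_{U'}(\x)$ be $D$ with $y_\tau=1$ for $\tau\in U'$ and $y_\tau=0$ otherwise. This polynomial is multilinear. It is obtained from the refutation by substituting constants, so it has a circuit of size $s$ and product-depth $\Delta$. Since $D$ has degree at most $t$ in $\y$, M\"obius inversion gives, for all Boolean $\y$,
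\begin{equation}\label{eq:mobius}
D(\x,\y)=\sum_{\substack{U'\subseteq U\subseteq\cT\\|U|\le t}}(-1)^{|U\setminus U'|}\,D_{U'}(\x)\prod_{\tau\in U}y_\tau .
\end{equation}
(For $t=1$ this reads $D=\sum_\tau A_\tau y_\tau$.) The sum has at most $(2n+1)^t$ terms, because $|\cT|\le n$.

Let $B_U=\bigcap_{\tau\in U}B_\tau$, with $B_\emptyset$ the set of all sequences. This is a box, say $B_U=B_{U,1}\times\dots\times B_{U,d}$. By Lemma~\ref{lem:domino}, $\prod_{\tau\in U}f_\tau(e_{\ba})$ is the indicator of $\ba\in B_U$. Multiply \eqref{eq:forced} by $x_{\ba}$, sum over $\ba$, and use \eqref{eq:mobius}. We get
\[
P=\sum_{\substack{U'\subseteq U\subseteq\cT\\|U|\le t}}(-1)^{|U\setminus U'|}\sum_{\ba\in B_U}D_{U'}(e_{\ba})\,x_{\ba}.
\]
By Lemma~\ref{lem:values}, $P=\sml[Q]$ for
\[
Q=\sum_{\substack{U'\subseteq U\subseteq\cT\\|U|\le t}}(-1)^{|U\setminus U'|}\,D_{U'}|_{B_U}\cdot\prod_{i=1}^d\Bigl(1+\sum_{a\in B_{U,i}}x_{i,a}\Bigr).
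\]
By Fact~\ref{fact:mult}, $Q$ has a circuit of size $(sn^t)^{O(1)}$ and product-depth $\Delta$.

Now apply the substitution of Lemma~\ref{lem:imm} to $Q$. It adds $\poly(n)$ wires and no product gates. It sends a polynomial that is homogeneous in each block to one with the same degree in each block, or to zero. So it commutes with $\sml$, and the set-multilinear part of the resulting circuit is $\IMM_{n-1,d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a refutation as in Theorem~\ref{thm:reduction}. By Theorem~\ref{thm:forbes} and $d^d\le n$, the polynomial $\IMM_{n-1,d}$ has a set-multilinear circuit of size $(sn^t)^{O(1)}$ and product-depth $2\Delta$. For large $n$ we have $d\le\log(n-1)/100$, so Theorem~\ref{thm:lst} applies. Since $1/(2^{2\Delta}-1)\ge4^{-\Delta}$, there is an absolute constant $\gamma>0$ with
\begin{equation}\label{eq:bound}
s\ \ge\ n^{\gamma\,d^{4^{-\Delta}}/\Delta\;-\;t}.
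\end{equation}

Recall that $\theta=b^{4^{-\Delta}/4}$. For large $b$ we have $d\ge b^{3/4}$, so $d^{4^{-\Delta}}\ge\theta^3$. The assumption $\Delta\le\frac14\log\log b$ gives $4^\Delta\le\sqrt{\log b}$, and hence $\theta\ge2^{\sqrt{\log b}/4}$. Thus $\gamma\theta^2\ge2\Delta$ for large $b$. If $t\le\theta$, the exponent in \eqref{eq:bound} is at least $2\theta-\theta=\theta$. The first item is the case $t=1$.
\end{proof}

\subsection{Multilinear-formula $\LINp$ Lower Bound}

In this subsection the variables form an $n\times n$ matrix $(x_{ij})$ with $n$ even. Define
\[
g=\prod_{i}\Bigl(1-\prod_j(1-x_{ij})\Bigr),\qquad
h=\prod_{j}\Bigl(1-\prod_i(1-x_{ij})\Bigr),\qquad
f_{ij}=\prod_{(k,l):\ k=i\text{ or }l=j}(1-x_{kl}).
\]
All of these are multilinear and take values in $\Boo$ on the cube. The equation $g=0$ says that some row is zero, and $h=0$ says that some column is zero. The equation $f_{ij}=0$ says that row $i$ and column $j$ are not both zero. Each statement is a read-once DNF. The system $\Psi_n=\{g,h\}\cup\{f_{ij}:i,j\in[n]\}$ is unsatisfiable.

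\begin{lemma}\label{lem:per}
Let $F=c_0+c_1g+c_2h+c_3\,\ml[gh]$ with $c_i\in\F$ and $c_3\ne0$. Then multilinear formulas for $F$ obey both size bounds of Theorem~\ref{thm:ry}.
\end{lemma}

\begin{proof}
We first show that $\Hom_n[\ml[gh]]$ is the permanent $\Per_n$. For a set $S$ of matrix positions, the coefficient of $\prod_{(i,j)\in S}x_{ij}$ in $\ml[gh]$ is $\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}(gh)(\one_{S'})$. The value $(gh)(\one_{S'})$ is $1$ if $S'$ meets every row and every column, and $0$ otherwise. If $|S|=n$, only $S'=S$ can contribute, and it does so exactly when $S$ is the graph of a permutation.

Next, $\Hom_n[g]=\prod_i\sum_jx_{ij}$, since the lowest part of the $i$th factor of $g$ is $\sum_jx_{ij}$. The same holds for $h$ with rows and columns exchanged. Therefore
\[
c_3\Per_n=\Hom_n[F]-c_1\prod_i\sum_jx_{ij}-c_2\prod_j\sum_ix_{ij}.
\]
Over the algebraic closure $\overline\F$, interpolation writes $\Hom_n[F]$ as a linear combination of $n^2+1$ polynomials $F(\alpha\x)$ with $\alpha\in\overline\F$. So a multilinear formula for $F$ of size $s$ and product-depth $\Delta\ge1$ gives one for $\Per_n$ over $\overline\F$, of size $s\cdot\poly(n)$ and product-depth $\Delta$.

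It remains to check that $\Per_n$ satisfies the hypothesis of Theorem~\ref{thm:ry}. Take $w_i=x_{ii}$, and let $\z$ be the off-diagonal variables. Given a partition $[n]=U\sqcup V$ into halves, choose a bijection $\pi:U\to V$. Set $x_{i\pi(i)}=x_{\pi(i)i}=1$ for $i\in U$, and set the other off-diagonal variables to $0$. The permanent becomes $\prod_{i\in U}(1+w_iw_{\pi(i)})$, whose coefficient matrix is a permutation matrix. Specializing $\z$ cannot increase the rank, so the rank over $\overline\F(\z)$ is $2^{n/2}$. Both exponents in Theorem~\ref{thm:ry} tend to infinity, so they absorb the factor $\poly(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Suppose a multilinear formula of size $s$ and product-depth $\Delta\ge1$ is an $\LINp$ refutation of $\Psi_n$. Let $A_{ij}$ be the coefficient of $f_{ij}$. It is obtained by substituting constants in the refutation, so it has such a formula too.

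A Boolean point violates some $f_{ij}$ exactly when $g=h=0$ at that point. So Lemma~\ref{lem:interp} applies at every Boolean point, with $I$ the set of all $f_{ij}$, and gives
\[
\sum_{i,j}A_{ij}f_{ij}=(1-g)(1-h)\qquad\text{on the cube.}
\]
Let $A'_{ij}$ be $A_{ij}$ with row $i$ and column $j$ set to $0$. On the cube, $f_{ij}$ vanishes unless these variables are all $0$, so $A_{ij}f_{ij}=A'_{ij}f_{ij}$ there. The polynomial $F=\sum_{i,j}A'_{ij}f_{ij}$ is multilinear, and hence $F=1-g-h+\ml[gh]$. By Fact~\ref{fact:mult}, $F$ has a multilinear formula of size $O(sn^3)$ and product-depth $\Delta$. Lemma~\ref{lem:per} gives both bounds.

Now let $|\F|\ge5$. Choose $\lambda\notin\{0,-1\}$ and then $\mu\notin\{0,-1,-1-\lambda,-2-\lambda\}$, and put $f=1+\lambda g+\mu h$. On the cube, $f$ takes only the nonzero values $1$, $1+\lambda$, $1+\mu$ and $1+\lambda+\mu$. So $f$ is unsatisfiable, and on the cube $1/f=c_0+c_1g+c_2h+c_3gh$ for constants $c_i$, where
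\[
c_3=1-\frac1{1+\lambda}-\frac1{1+\mu}+\frac1{1+\lambda+\mu}=\frac{\lambda\mu(2+\lambda+\mu)}{(1+\lambda)(1+\mu)(1+\lambda+\mu)}\ne0 .
\]
The coefficient of $f$ in a multilinear refutation is multilinear and agrees with $1/f$ on the cube. It therefore equals $c_0+c_1g+c_2h+c_3\,\ml[gh]$, and Lemma~\ref{lem:per} applies again.
\end{proof}

\begin{remark}\label{rem:small}
The condition $|\F|\ge5$ cannot be weakened for this kind of argument. Let $f$ be multilinear with no Boolean zero. Its multilinear inverse on the cube is $1$ over $\F_2$ and $f$ over $\F_3$. Over $\F_4$ it is $f$ with the Frobenius automorphism applied to all coefficients. In each case the inverse is no harder to compute than $f$.
\end{remark}

\section{Upper Bounds over Every Field}

We return to $\Phi_n$. None of the refutations below uses the Boolean axioms.

\subsection{Local Decision Trees}

A \emph{term} is a product of factors $x$ or $1-x$ on distinct variables. Each leaf of a decision tree has a term that records the answers on its path. The terms of all the leaves sum to $1$ as polynomials. If the path to a leaf falsifies a clause $K$, then $f_K$ divides the term of that leaf, and the quotient is again a term.

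Let $\mathcal D_i$ be the tree that queries the variables of $X_i$ in a fixed order, stopping early if it sees a second $1$. It has $O(n^4)$ leaves. For each domino $a$, it has one leaf with term
\[
\delta_{i,a}=x_{i,a}\prod_{a'\ne a}(1-x_{i,a'}).
\]
Every other leaf falsifies a clause in (C1) or (C2). If $N_i$ is the sum of the terms of those other leaves, then
\begin{equation}\label{eq:block}
N_i+\sum_a\delta_{i,a}=1 .
\end{equation}

For $i<d$, let $\mathcal E_i$ be the tree $\mathcal D_i$ with a copy of $\mathcal D_{i+1}$ attached at each leaf $\delta_{i,a}$. It has $O(n^6)$ leaves. For distinct $v,u\in\Sigma$, let $\sigma(v,u)$ be the first element of $\cS$, in some fixed order, that separates $(v,u)$. A leaf $\delta_{i,a}\delta_{i+1,a'}$ with $a^+\ne a'^-$ is said to have \emph{type} $\sigma(a^+,a'^-)$. A leaf of type $\sigma$ falsifies $V_{i,\sigma}$. Every leaf without a type falsifies a local clause.

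\subsection{Proof of Theorem~\ref{thm:upper}}

\paragraph{Resolution.}
We allow weakening, which can be eliminated without increasing size. For $0\le j\le d-1$ and $\pi\in\cS^j$, let $W_\pi=\bigvee_{i\le j}V_{i,\pi_i}$. These clauses belong to $\Phi_n$ when $j=d-1$, and $W_\pi$ is the empty clause when $j=0$. We derive them by downward induction on $j$.

Let $\pi\in\cS^j$ with $j<d-1$. The tree $\mathcal E_{j+1}$ gives a resolution refutation, with $O(n^6)$ lines, of the local clauses together with the clauses $V_{j+1,\sigma}$ for $\sigma\in\cS$. Add the literals of $W_\pi$ to every line. Each step remains a resolution step or becomes a weakening. Each initial line becomes either a weakening of a local clause or a clause $W_{(\pi,\sigma)}$ that has already been derived. The last line becomes $W_\pi$. There are at most $2n$ sequences $\pi$, so the whole refutation has $O(n^7)$ lines.

\paragraph{Individual degree two.}
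Let $G_{i,\sigma}$ be the sum of the terms of the leaves of type $\sigma$ in $\mathcal E_i$. Let $G_i=\sum_\sigma G_{i,\sigma}$, and let $E_i$ be the sum of the terms of the remaining leaves. Since $E_i+G_i=1$,
\begin{equation}\label{eq:two}
1=\sum_{i=1}^{d-1}G_1\cdots G_{i-1}E_i+\sum_{\tau\in\cT}\ \prod_{i=1}^{d-1}G_{i,\tau_i}.
\end{equation}
Each term $\mu$ of $E_i$ is divisible by $f_K$ for some local clause $K$. Fix such a $K$, and add $G_1\cdots G_{i-1}\cdot(\mu/f_K)$ to the coefficient of $f_K$.

For $\tau\in\cT$, assign each variable of $W_\tau$ to one index $i$ such that it occurs in $V_{i,\tau_i}$. Let $q_i$ be the product of $1-x$ over the variables $x$ assigned to $i$. Then $f_\tau=\prod_iq_i$, and $q_i$ divides every term of $G_{i,\tau_i}$. Take $\prod_i(G_{i,\tau_i}/q_i)$ as the coefficient of $f_\tau$.

With these coefficients, \eqref{eq:two} reads $\sum_KA_Kf_K=1$. The polynomial $\sum_KA_Ky_K$ is a sum of $\poly(n)$ products, whose factors are variables $y_K$ and sums of $\poly(n)$ terms. So it has size $\poly(n)$ and product-depth $2$. In each product the $i$th factor is multilinear and involves only $X_i\cup X_{i+1}$. Hence the individual degree is at most $2$.

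\paragraph{Multilinear refutations.}
Let $\Lambda_i$ be the $\Sigma\times\Sigma$ matrix with $(u,v)$ entry $\delta_{i,(u,v)}$, and let $H=J-I$ as before. Write $H=\sum_\sigma H_\sigma$, where $H_\sigma[v,u]$ is $1$ if $v\ne u$ and $\sigma(v,u)=\sigma$, and $0$ otherwise. Define row vectors and polynomials
\[
\rho_1=\one^T,\qquad \rho_{i+1}=\rho_i\Lambda_iH,\qquad Z_i=\rho_i\Lambda_i\one .
\]
By \eqref{eq:block}, $\one^T\Lambda_i\one=1-N_i$. So $Z_1=1-N_1$ and
\[
Z_i(1-N_{i+1})=\rho_i\Lambda_iJ\Lambda_{i+1}\one=Z_{i+1}+\rho_i\Lambda_i\Lambda_{i+1}\one .
\]
Summing over $i<d$ and expanding $Z_d$ gives
\begin{equation}\label{eq:ml}
1=N_1+\sum_{i<d}Z_iN_{i+1}+\sum_{i<d}\rho_i\Lambda_i\Lambda_{i+1}\one+\sum_{\tau\in\cT}\one^T\Lambda_1H_{\tau_1}\Lambda_2\cdots H_{\tau_{d-1}}\Lambda_d\one .
\end{equation}
We split the right side into $\poly(n)$ multiples of axioms.
\begin{itemize}
\item Each term of $N_1$ or $N_{i+1}$ is divisible by an axiom from (C1) or (C2).
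\item We have $\rho_i\Lambda_i\Lambda_{i+1}\one=\sum_{u,v,w}\rho_i[u]\,\delta_{i,(u,v)}\,\delta_{i+1,(v,w)}$. Each summand is divisible by the axiom $x_{i,(u,v)}x_{i+1,(v,w)}$ from (C3).
\item By Lemma~\ref{lem:domino}, only sequences in $B_\tau$ contribute to the summand for $\tau$. So we may replace the entry $\delta_{i,a}$ of $\Lambda_i$ by $0$ when $a\notin B_{\tau,i}$. The remaining entries are divisible by $\prod_{a'\notin B_{\tau,i}}(1-x_{i,a'})$, and the product of these divisors over $i$ is $f_\tau$.
\end{itemize}
In each case the quotient is a product of at most $d$ matrices of dimension at most $n$, after the constant matrices and vectors are absorbed into their neighbours. The entries of the $i$th matrix are sums of $\poly(n)$ terms in $X_i$ alone. So every quotient is multilinear.

To compute such a product, split the matrices into groups of $\lceil d^{1/\Gamma}\rceil$ consecutive ones, expand the product of each group directly, and repeat $\Gamma$ times. This takes size $n^{O(d^{1/\Gamma})}$ and product-depth $\Gamma$. One more layer of products computes the terms, and one more multiplies by the variables $y_K$. This proves Theorem~\ref{thm:upper}. \qed

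\subsection{Proof of Corollary~\ref{cor:hier}}

Take $\Gamma=4^\Delta+1$ in Theorem~\ref{thm:upper}. This gives a multilinear refutation of product-depth $4^\Delta+3$ and size $S=n^{O(d^{1/\Gamma})}$. We have $S\ge n$: by \eqref{eq:bound}, refutations of any fixed product-depth have superpolynomial size. By \eqref{eq:bound} with $t=1$, product-depth $\Delta$ requires size $n^{\Omega(d^{4^{-\Delta}})}$. This is $S^{\omega(1)}$, because $4^{-\Delta}>1/\Gamma$ and $d\to\infty$. \qed

\end{document}
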